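\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Multiplicities and thresholds on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorem on global log canonical thresholds of smooth del Pezzo surfaces.
\end{abstract}

\maketitle

We work over the complex numbers.

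\section{Introduction.}

Let $D$ be an effective $\QQ$-divisor on a smooth variety $X$. Its singularity at a point $P$ can be measured by the multiplicity $\mult_P(D)$ or by the log canonical threshold
$$
\lct_P(X,D)=\sup\big\{\lambda\in\QQ\ \big|\ (X,\lambda D)\ \text{is log canonical at}\ P\big\}.
$$
The first number is much easier to estimate, but it controls the second one poorly. On a surface, a divisor of multiplicity $m>0$ can have any threshold from a dense subset of $[1/m,2/m]$. We will see that anticanonical divisors on del Pezzo surfaces behave better.

Write $\lct(X,D)$ for the minimum of $\lct_P(X,D)$ over all $P\in X$.

\begin{definition}
The global log canonical threshold of a smooth Fano variety $X$ is
$$
\lct(X)=\inf\big\{\lct(X,D)\ \big|\ D\ \text{is an effective $\QQ$-divisor},\ D\equiv-K_X\big\}.
$$
\end{definition}

By Demailly's appendix to \cite{CS08}, this is the $\alpha$-invariant of \cite{Ti87}. In particular, a del Pezzo surface with $\lct(X)>2/3$ is K\"ahler--Einstein. Our aim is a simple proof of the following result of Cheltsov \cite[Theorem~1.7]{Ch08}.

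\begin{theorem}
\label{theorem:main}
For a smooth del Pezzo surface $X$ of degree $d=K_X^2$, one has $\lct(X)=\omega$, where
$$
\omega=\begin{cases}
1&\text{if $d=1$ and no curve in $|-K_X|$ has a cusp},\\
5/6&\text{if $d=1$ and some curve in $|-K_X|$ has a cusp},\\
5/6&\text{if $d=2$ and no curve in $|-K_X|$ has a tacnode},\\
3/4&\text{if $d=2$ and some curve in $|-K_X|$ has a tacnode},\\
3/4&\text{if $d=3$ and $X$ has no Eckardt point},\\
2/3&\text{if $d=3$ and $X$ has an Eckardt point, or if $d=4$},\\
1/2&\text{if $d\in\{5,6\}$ or $X\cong\PP^1\times\PP^1$},\\
1/3&\text{if $d\in\{7,9\}$ or $X\cong\mathbb{F}_1$}.
\end{cases}
$$
\end{theorem}

Here an Eckardt point is a common point of three lines on a cubic surface.

The hard part is the bound $3/4$ for cubic surfaces. In \cite{Ch08}, it is obtained by a long study of infinitely near points and Geiser involutions. A second proof comes from the description of non-log canonical anticanonical divisors in \cite[Theorem~1.12]{CPW16}, which was shortened in \cite{Ch14} by a local inequality proved by induction on blow ups. That description is stronger than what we prove about cubics, but even in its shortened form it needs singular del Pezzo surfaces of degree $2$ and an analysis on the blow up for each type of tangent section. The paper \cite{Sh10} avoids Geiser involutions in its study of the threshold $2/3$, and \cite{MG14} treats degrees $2$ and $4$ in every characteristic.

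We replace the analysis of infinitely near points by one estimate, whose proof takes a few lines.

\begin{theorem}
\label{theorem:key}
Let $X$ be a smooth del Pezzo surface, and let $D\equiv-K_X$ be an effective $\QQ$-divisor with coefficients at most $1$. If $m$ is a positive rational number and $\mult_P(D)\leqslant m$, then
$$
\lct_P(X,D)\geqslant\frac{m+1}{2m}.
$$
\end{theorem}

\begin{example}
Let $D$ be a plane section of a smooth cubic surface. Equality holds with $m=2$ at a tacnode of $D$, and with $m=3$ at a triple point of $D$.
\end{example}

Thus, for cubic surfaces, it only remains to bound the coefficients by $1$ and the multiplicities by $2$. In degree $2$, we push the divisor forward to the plane, where the lemma used for degree $4$ applies again. No point of $X$ is blown up in the proof. Besides the classical geometry of del Pezzo surfaces and the thresholds of the germs $x^a+y^b=0$, we use only inversion of adjunction and Nadel vanishing.

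The use of Nadel vanishing in Theorem~\ref{theorem:key} is due to Zhuang \cite[Theorem~1.6]{Zh20}, whose result gives the bound $2/3$ in this setting. What we add is to cancel the error term in his inequality against inversion of adjunction, which brings in the multiplicity. Pushing forward along a finite map is a device known for hypersurfaces (see \cite{dFEM03} and \cite[Corollary~1.7]{Zh20}). The convexity reduction, the arguments in degrees $1$ and $4\leqslant d\leqslant 7$, and the treatment of ramification points in degree $2$ follow \cite{Ch08}. The intersection numbers in Lemma~\ref{lemma:cubic} also appear in \cite{Ch08,Ch14,Sh10}, and the thresholds in Section~\ref{section:curves} were found in \cite{Pa01}. All these steps are proved below.

\section{Basic tools.}
\label{section:tools}

Let $S$ be a smooth projective surface, let $P\in S$, and let $B$ be an effective $\QQ$-divisor on $S$. For a prime divisor $E$ over $S$, denote by $A(E)$ its log discrepancy with respect to $K_S$. The pair $(S,B)$ is log canonical at $P$ if and only if
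$$
\ord_E(B)\leqslant A(E)
$$
for every $E$ whose centre contains $P$. This condition survives decreasing $B$, and taking convex combinations of divisors that satisfy it.

We need inversion of adjunction in the following form \cite[Theorem~5.50]{KM98}.

\begin{theorem}
\label{theorem:adjunction}
Let $Z\not\subseteq\Supp(B)$ be an irreducible curve that passes through $P$ and is smooth there. If $(Z\cdot B)_P\leqslant 1$, then $(S,Z+B)$ is log canonical at $P$.
\end{theorem}

A general very ample curve $Z$ through $P$ has $(Z\cdot B)_P=\mult_P(B)$. This gives

\begin{corollary}
\label{corollary:mult}
If $\mult_P(B)\leqslant 1$, then there is a curve $Z\ni P$ such that $(S,Z+B)$ is log canonical at $P$. In particular, $(S,B)$ is log canonical at $P$.
\end{corollary}

The multiplier ideal $\mathcal{J}(B)$ has as its stalk at $P$ the germs $f\in\mathcal{O}_{S,P}$ such that
\begin{equation}
\label{equation:multiplier}
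\ord_E(B)<A(E)+\ord_E(f)
\end{equation}
for every $E$ whose centre contains $P$. The Nadel vanishing theorem \cite[Theorem~9.4.8]{La04} says that $H^1(S,\mathcal{O}_S(M)\otimes\mathcal{J}(B))=0$ for every Cartier divisor $M$ such that $M-K_S-B$ is ample. If in addition the coefficients of $B$ are less than $1$, then $\mathcal{J}(B)$ defines a finite subscheme, and the sections of $\mathcal{O}_S(M)$ surject onto the sections of its restriction to this subscheme. Hence
\begin{equation}
\label{equation:length}
\mathrm{length}\big(\mathcal{O}_S/\mathcal{J}(B)\big)\leqslant h^0\big(S,\mathcal{O}_S(M)\big).
\end{equation}
We apply this inequality twice.

\begin{lemma}
\label{lemma:plane}
Let $B$ be an effective $\QQ$-divisor of degree $2$ on $\PP^2$ with coefficients at most $1$. Then $(\PP^2,B)$ is log canonical.
\end{lemma}

\begin{proof}
For a rational number $0<\lambda<1$, apply \eqref{equation:length} to $\lambda B$ and a divisor $M$ of degree $-1$. It shows that $\mathcal{J}(\lambda B)$ is trivial, so $\lambda\,\ord_E(B)<A(E)$ for all $E$. Now let $\lambda\to1$.
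\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:key}]
By Corollary~\ref{corollary:mult}, there is a curve $Z\ni P$ such that $(X,Z+\frac1mD)$ is log canonical at $P$. So, for every $E$ whose centre contains $P$, we have
$$
\frac{1}{m}\,\ord_E(D)\leqslant A(E)-\ord_E(Z).
$$
For a rational number $0<\lambda<1$, apply \eqref{equation:length} to $\lambda D$ and $M=0$. It shows that $\mathcal{J}(\lambda D)$ has colength at most $1$. Its stalk at $P$ therefore contains the maximal ideal, and in particular a local equation of $Z$. Using \eqref{equation:multiplier} and letting $\lambda\to1$, we get
$$
\ord_E(D)\leqslant A(E)+\ord_E(Z).
$$
The sum of the two inequalities is $\frac{m+1}{m}\,\ord_E(D)\leqslant 2A(E)$, as required.
\end{proof}

\section{Anticanonical curves.}
\label{section:curves}

From now on, $X$, $d$ and $\omega$ are as in Theorem~\ref{theorem:main}. We recall some classical facts (see \cite[Chapter~8]{Do12}). Unless $X\cong\PP^1\times\PP^1$, the surface $X$ is the blow up of $9-d$ points of $\PP^2$, no three of them collinear. The system $|-K_X|$ has dimension $d$. For $d=4$ and $d=3$, it embeds $X$ as an intersection of two quadrics and as a cubic, respectively. For $d=2$, it gives a double cover $\phi\colon X\to\PP^2$ branched over a smooth quartic $R$.

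The degree of a curve $C\subset X$ means $-K_X\cdot C$. If $C$ is smooth and rational, adjunction gives
\begin{equation}
\label{equation:residual}
C\cdot(-K_X-C)=2.
\end{equation}

For $a,b\geqslant2$, the germ $x^a+y^b=0$ has threshold $1/a+1/b$ (see \cite[\S8]{Ko97}). So a node, a cusp, a tacnode and an ordinary triple point have thresholds $1$, $5/6$, $3/4$ and $2/3$, respectively.

\begin{lemma}
\label{lemma:curves}
Some $T\in|-K_X|$ has $\lct(X,T)\leqslant\omega$. If $d\leqslant3$, then every $T\in|-K_X|$ is reduced and has $\lct(X,T)\geqslant\omega$.
\end{lemma}

\begin{proof}
On $\PP^1\times\PP^1$, take twice the sum of two fibres from different rulings. In the other cases with $d\geqslant4$, let $\sigma\colon X\to\PP^2$ be the blow up of $p_1,\ldots,p_{9-d}$, with exceptional curves $E_i$. Every plane cubic $\Gamma$ through these points gives a member $\sigma^*\Gamma-\sum E_i$ of $|-K_X|$. For $d\geqslant7$, we can take for $\Gamma$ a triple line. For $d\in\{5,6\}$, we can take a double line plus a line. For $d=4$, take the lines $p_1p_2$ and $p_3p_4$, together with the line joining their common point to $p_5$. Then $\Gamma$ has an ordinary triple point that is not blown up.

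If $d=1$, then every $T\in|-K_X|$ has degree $1$, so it is reduced and irreducible. Having arithmetic genus $1$, it is smooth, nodal or cuspidal.

If $d=2$, then $T=\phi^*\ell$ for a line $\ell$. Its singular points lie over the points where $\ell$ meets $R$ with multiplicity $k\in\{2,3,4\}$, and have local equation $y^2=x^k$. The case $k\geqslant3$ occurs, since $R$ has a flex.

If $d=3$, then $T$ is a plane cubic. It is reduced, because a surface $x_0q+x_1^2l=0$, with $q$ quadratic and $l$ linear, is singular where $x_0=x_1=q=0$. So $T$ can only have nodes, cusps, tacnodes and ordinary triple points, and triple points occur exactly at Eckardt points. Now take a line $L\subset X$. The pencil of conics $|-K_X-L|$ has no base points and defines a map $L\to\PP^1$ of degree $2$. This map is ramified, so some conic $C$ of the pencil meets $L$ at only one point. There $L+C$ has a tacnode or a triple point.
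\end{proof}

\section{Lower bounds.}
\label{section:lower}

By Lemma~\ref{lemma:curves}, we have $\lct(X)\leqslant\omega$. To finish the proof of Theorem~\ref{theorem:main}, we must show that $(X,\omega D)$ is log canonical for every effective $\QQ$-divisor $D\equiv-K_X$.

\begin{lemma}
\label{lemma:convexity}
If $d\leqslant3$, it is enough to consider divisors $D$ with the following property:
\begin{equation}
\tag{$*$}
\text{every $T\in|-K_X|$ has a component that is not contained in $\Supp(D)$.}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(X,\omega D)$ is not log canonical, and that $D$ has the fewest components among such divisors. Assume that $\Supp(T)\subseteq\Supp(D)$ for some $T\in|-K_X|$, and let $t>0$ be the largest number for which $D-tT$ is effective. The pair $(X,\omega T)$ is log canonical by Lemma~\ref{lemma:curves}, so $D\ne T$, and comparing degrees gives $t<1$. Thus $D=tT+(1-t)D'$, where $D'\equiv-K_X$ is effective and has fewer components than $D$. Then $(X,\omega D')$ is log canonical, and by convexity so is $(X,\omega D)$. This contradiction shows that $D$ satisfies $(*)$.
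\end{proof}

Fix $D$, assumed to satisfy $(*)$ when $d\leqslant3$, and fix a point $P\in X$. If an irreducible curve $C\ni P$ is not contained in $\Supp(D)$, then
\begin{equation}
\label{equation:bezout}
\mult_P(D)\leqslant\frac{C\cdot D}{\mult_P(C)}=\frac{\deg(C)}{\mult_P(C)}.
\end{equation}

\begin{lemma}
If $d=1$, then $(X,D)$ is log canonical at $P$.
\end{lemma}

\begin{proof}
A member of $|-K_X|$ through $P$ is irreducible, so by $(*)$ it is not contained in $\Supp(D)$. Apply \eqref{equation:bezout} and Corollary~\ref{corollary:mult}.
\end{proof}

\begin{lemma}
\label{lemma:large}
If $d\geqslant5$, then $(X,\omega D)$ is log canonical at $P$.
\end{lemma}

\begin{proof}
On $\PP^2$, we have $\mult_P(D)\leqslant3$, and Corollary~\ref{corollary:mult} applies.

Let $d=8$, and let $F$ be a fibre of a ruling such that $P\in F$. Write $D=aF+\Omega$ with $F\not\subseteq\Supp(\Omega)$. There is a nef class $H$ with $H\cdot F=1$ and $H\cdot D=1/\omega$, namely the other ruling of $\PP^1\times\PP^1$, or the pull back to $\mathbb{F}_1$ of a line. Hence $\omega a\leqslant1$, so that $\omega D\leqslant F+\omega\Omega$. Since $F\cdot\omega\Omega=2\omega\leqslant1$, Theorem~\ref{theorem:adjunction} applies.

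For $d=7,6,5$, in this order, we contract $(-1)$-curves that miss $P$ and reach a surface already treated, with the same $\omega$. This suffices, since the image of $D$ is again numerically anticanonical. If $d=7$ or $d=5$, contract an exceptional curve of $X\to\PP^2$ that misses $P$. We get $\mathbb{F}_1$ or a del Pezzo surface of degree $6$, respectively. If $d=6$, the $(-1)$-curves form a hexagon, and $P$ lies on at most two of its sides. So one of the three pairs of opposite sides misses $P$, and its contraction gives $\PP^1\times\PP^1$.
\end{proof}

\begin{lemma}
\label{lemma:coefficients}
If $d\in\{3,4\}$, then the coefficients of $D$ are at most $(d-1)/2$.
\end{lemma}

\begin{proof}
Suppose that a component $C$ has coefficient $a>(d-1)/2$. As $a\deg(C)\leqslant d$, the curve $C$ is a line or a smooth conic. We claim that $C'=-K_X-C$ satisfies $C'\cdot(D-aC)\geqslant0$.

If $d=3$ and $C$ is a conic, then $C'$ is the class of the residual line, which is not contained in $\Supp(D)$ by $(*)$. Otherwise $C$ is the scheme-theoretic intersection of $X$ with the linear span of $C$. This is clear for a line, and it holds for a conic when $d=4$, since $X$ is cut out by quadrics and contains no plane. Then $|C'|$ has no base points, and the claim follows.

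Now \eqref{equation:residual} gives $2a\leqslant C'\cdot D=d-\deg(C)\leqslant d-1$, a contradiction.
\end{proof}

\begin{lemma}
If $d=4$, then $(X,\frac23D)$ is log canonical at $P$.
\end{lemma}

\begin{proof}
There are $16$ lines on $X$. Each meets exactly five others, which we call its neighbours, and these five are pairwise disjoint. So at most two lines contain $P$, and they have at most ten neighbours in total. Choose a line that is not one of these neighbours. Its own five neighbours miss $P$, and contracting them gives a morphism $\pi\colon X\to\PP^2$ that is an isomorphism near $P$. The divisor $\frac23\pi_*D$ has degree $2$, and its coefficients are at most $1$ by Lemma~\ref{lemma:coefficients}. Apply Lemma~\ref{lemma:plane}.
\end{proof}

\begin{lemma}
If $d=2$, then $(X,D)$ is log canonical at $P$.
\end{lemma}

\begin{proof}
For a line $\ell\subset\PP^2$, the curve $\phi^*\ell$ is reduced of degree $2$. So it is either irreducible or the sum of two curves of degree $1$, each mapped isomorphically onto $\ell$.

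Suppose that $\phi(P)\in R$, and let $\ell$ be the tangent to $R$ at this point. Then $\phi^*\ell$ is singular at $P$. All its components contain $P$, because $P$ is the only point over $\phi(P)$. Applying \eqref{equation:bezout} to a component provided by $(*)$, we get $\mult_P(D)\leqslant1$, and Corollary~\ref{corollary:mult} applies.

Suppose that $\phi(P)\notin R$. The divisor $B=\phi_*D$ has degree $2$, so only a line could have coefficient greater than $1$ in it. Let $\ell$ be a line in $\Supp(B)$. By $(*)$, we have $\phi^*\ell=C+C'$, where $C$ is contained in $\Supp(D)$ and $C'$ is not. The coefficient $a$ of $\ell$ in $B$ then equals that of $C$ in $D$, and \eqref{equation:residual} gives $2a\leqslant C'\cdot D=1$. Thus $(\PP^2,B)$ is log canonical by Lemma~\ref{lemma:plane}. Since $\phi$ is \'etale at $P$ and $D\leqslant\phi^*B$, the pair $(X,D)$ is log canonical at $P$.
\end{proof}

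\begin{lemma}
\label{lemma:cubic}
If $d=3$, then $(X,\frac34D)$ is log canonical at $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:coefficients} and Theorem~\ref{theorem:key}, it is enough to show that $\mult_P(D)\leqslant2$.

The tangent plane at $P$ cuts out a reduced cubic $T$ that is singular at $P$. By $(*)$, it has a component $C\not\subseteq\Supp(D)$. If $P\in C$, then \eqref{equation:bezout} gives the bound, because either $\deg(C)\leqslant2$ or $C=T$.

If $P\notin C$, then $T=C+L_1+L_2$ is a sum of three lines with $P=L_1\cap L_2$. Write $D=a_1L_1+a_2L_2+\Omega$, where $\Supp(\Omega)$ contains neither $L_1$ nor $L_2$. Since $C\cdot L_i=1$ and $(L_1+L_2)\cdot L_i=0$, we have
$$
a_1+a_2\leqslant C\cdot D=1,\qquad 2\,\mult_P(\Omega)\leqslant(L_1+L_2)\cdot\Omega=(L_1+L_2)\cdot D=2.
$$
Hence $\mult_P(D)=a_1+a_2+\mult_P(\Omega)\leqslant2$.
\end{proof}

In every degree, the threshold obtained is at least $\omega$. Theorem~\ref{theorem:main} is proved.

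\end{document}
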